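\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\widetilde{PSL_2(\mathbb{R})}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of Gao's theorem on the fillings of $m137$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gao showed that infinitely many homology sphere fillings of $m137$ are non L-spaces with no nontrivial $\G$ representation. This paper gives a short proof, checkable by hand, based on the fact that the longitude of $m137$ is a commutator of conjugates of itself and its inverse.
\end{abstract}

\maketitle

\section{Introduction}

I begin with the terminology. An \emph{L-space} is a rational homology $3$-sphere $Y$ for which $\widehat{HF}(Y)$ is as small as possible, namely free of rank $|H_1(Y;\Z)|$. A nontrivial group is \emph{left-orderable} when left multiplication preserves some total order on it. According to a conjecture of Boyer, Gordon and Watson \cite{BGW}, an irreducible $Y$ has left-orderable fundamental group exactly when it is not an L-space.

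For irreducible $Y$, any nontrivial homomorphism $\pi_1(Y)\to\G$ yields a left order \cite{BRW}, and many Dehn fillings have been ordered in this way \cite{CD}. Gao \cite{Gao} found homology spheres that this method cannot reach. Let $\M$ be the one-cusped hyperbolic manifold $m137$ \cite{census}, with the meridian $\mu$ and homological longitude $\lambda$ chosen in \cite{Gao}. Let $\M(1,n)$ be the filling that kills $\mu\lambda^n$.

\begin{theorem}[Gao]\label{main}
If $n\ll0$, then $\M(1,n)$ is a hyperbolic integral homology $3$-sphere with the following two properties.
\begin{itemize}
\item[a)] Every homomorphism $\pi_1(\M(1,n))\to\G$ is trivial.
\item[b)] It is a non L-space.
\end{itemize}
\end{theorem}

\noindent The proof below also gives an explicit range for (a), which holds for all $n\le-3$.

Gao's proof of (a), the only earlier one I know, finds the character variety of $\M$ by a Gr\"obner basis computation (see also \cite[Section 6.2]{GT}). It sorts the six real components into $SU_2$ and $SL_2(\R)$ characters. It then studies the real zeros of a machine-computed A-polynomial, using numerical roots of a polynomial of degree $14$. Gao's proof of (b) combines a theorem of Gillespie \cite{Gillespie}, Dunfield's description of $\M$ as a knot exterior in $S^2\times S^1$ \cite{Dunfield}, and a computer identification of $\M(1,-3)$ with a surgery on $8_{20}$. Given Dunfield's description, (b) also follows from theorems on L-space surgeries in $S^2\times S^1$ and on Mazur manifolds \cite{NV,CT,HMP}.

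From \cite{Gao} I take the presentation of $\pi_1(\M)$ that specifies $\mu$ and $\lambda$, and the plan of first showing that $\lambda$ has real eigenvalues and then comparing them with those of $\mu$. The simplification comes from rewriting the relator as the commutator identity \eqref{key}. In Section \ref{reps}, this identity immediately forces $\lambda$ to be hyperbolic in every non-abelian $SL_2(\R)$ representation. One trace and two matrix entries then give the inequality $|m|<|z|^3$, where $z$ is the expanding eigenvalue of $\lambda$ and $m$ is the matching eigenvalue of $\mu$. This proves (a).

In Section \ref{lspace}, the same identity shows that $\M$ has Alexander polynomial $1$. Part (b) then follows from the general fact that the Alexander polynomial of a manifold with two L-space fillings gives its Thurston norm.

\section{$SL_2(\R)$ representations}\label{reps}

This section contains the proof of Theorem \ref{main} (a). The group and the meridian of $\M$, as recorded from SnapPy in \cite[(2.1)]{Gao}, are
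\begin{equation}\label{pres}
\begin{gathered}
\pi_1(\M)=\langle\lambda,\beta\mid
\beta^{-1}\lambda^{-1}\beta^{-1}\lambda^{-1}\beta^2\lambda=\lambda\beta^{-2}\lambda^{-1}\beta^2\rangle,\\
\mu=\beta^2\lambda^{-1}\beta^{-3}\lambda^{-1}\beta^2.
\end{gathered}
\end{equation}
Put $\lambda_i=\beta^i\lambda\beta^{-i}$. Multiplying the relation by $\lambda\beta\lambda\beta$ on the left and by $\beta^{-2}\lambda$ on the right turns it into $\lambda_2\lambda=\lambda\lambda_1\lambda_2$, that is,
\begin{equation}\label{key}
\lambda_1=\lambda^{-1}\lambda_2\lambda\lambda_2^{-1}.
\end{equation}
In particular $[\lambda]=0$ in homology, and $[\mu]=[\beta]$ generates $H_1(\M)\cong\Z$. So every $\M(1,n)$ is an integral homology sphere. All but finitely many are hyperbolic, by Thurston's Dehn surgery theorem \cite[Theorem 5.8.2]{Thurston}.

For the next three lemmas, fix a representation $\pi_1(\M)\to SL_2(\R)$ with non-abelian image. I use the same letter for a group element and its matrix. Let $s=\tr\lambda$, and note that $\lambda\ne\pm I$.

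\begin{lemma}\label{hyp}
The matrix $\lambda$ is hyperbolic, that is, $|s|>2$.
\end{lemma}

\begin{proof}
By \eqref{key}, $\lambda_1-I=\lambda^{-1}(\lambda_2\lambda-\lambda\lambda_2)\lambda_2^{-1}$. Taking determinants gives
\[
s=2-\det(\lambda_2\lambda-\lambda\lambda_2).
\]
If $|s|\le2$, we may conjugate in $GL_2(\R)$ so that $\lambda$ is either a rotation through an angle $\theta\notin\pi\Z$ or $\pm\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Write $\lambda_2=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. In the first case the formula reads
\[
s=2+\sin^2\theta\,\bigl((a-d)^2+(b+c)^2\bigr),
\]
contradicting $s=2\cos\theta<2$. In the second case it reads $s=2+c^2$, so $s=2$ and $c=0$. Then $\lambda$ and $\lambda_2$ are unipotent and upper triangular, so they commute. Now \eqref{key} gives $\lambda_1=I$, contradicting $\lambda\neq I$.
\end{proof}

Since $\mu$ commutes with $\lambda$, we may now conjugate so that
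\[
\lambda=\begin{pmatrix}z&0\\0&1/z\end{pmatrix},\qquad
\mu=\begin{pmatrix}m&0\\0&1/m\end{pmatrix},\qquad
\beta=\begin{pmatrix}p&q\\r&u\end{pmatrix},
\]
with real entries and $|z|>1$. Set $t=p+u$ and $x=(z+1)p$. The first two equations of the next lemma are a form of Gao's equations for the character variety, here read off directly from \eqref{key}.

\begin{lemma}\label{eqs}
The numbers $x$ and $t$ are nonzero, and
\begin{align}
x(t-x)&=z(1-xt),\label{e1}\\
t(t-x)&=\frac{z^2}{z^3-1},\label{e2}\\
m&=\frac1t+(z^2-1)t-(z-1)(t^2-1)x.\label{e3}
\end{align}
\end{lemma}

\begin{proof}
By Cayley--Hamilton, $\beta^{\pm2}=t\beta^{\pm1}-I$ and $\beta^3=(t^2-1)\beta-tI$.

First, \eqref{key} shows that $\lambda\lambda_1$ is conjugate to $\lambda$. Hence
\[
s=\tr(\lambda\beta\lambda\beta^{-1})=(z^2+z^{-2})pu-2qr=2+(s^2-4)pu,
\]
and so
\begin{equation}\label{pu}
pu=\frac1{s+2}=\frac{z}{(z+1)^2},\qquad qr=pu-1=-\frac{z^2+z+1}{(z+1)^2}\ne0.
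\end{equation}
The first formula says that $x\bigl((z+1)t-x\bigr)=z$. This gives \eqref{e1} and $x\ne0$.

Second, $\lambda_1\lambda_2=\lambda^{-1}\lambda_2\lambda$ has the same diagonal as $\lambda_2$. So the upper left entry of
\[
(\lambda_1-I)\lambda_2=\beta(\lambda-I)\beta\cdot\lambda\beta^{-2}
\]
vanishes. Put $v=t-x=u-zp$. The first row of $\beta(\lambda-I)\beta$ is $(1-1/z)(1-pv,\,-qv)$, and the first column of $\lambda\beta^{-2}$ has entries $z(tu-1)$ and $-rt/z$. Therefore
\[
z^2(1-pv)(tu-1)+qr\,tv=0.
\]
Since $tu+pv=tv+ux$ and $ux=z/(z+1)$, we have
\[
(1-pv)(tu-1)=(1-pu)tv+ux-1=-qr\,tv-\frac1{z+1}.
\]
Thus $(1-z^2)qr\,tv=z^2/(z+1)$. Substituting $qr$ from \eqref{pu} gives \eqref{e2}, and hence $t\ne0$.

Third, the word for $\mu$ in \eqref{pres} gives $\mu^{-1}\beta^2\lambda^{-1}=\beta^{-2}\lambda\beta^3$. Compare the lower left entries and divide by $r/z$:
\begin{align*}
mt&=(tp-1)(t^2-1)-z^2t\bigl((t^2-1)p-t\bigr)\\
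&=1+(z^2-1)\,t\,\bigl(t-(t^2-1)p\bigr).
\end{align*}
This is \eqref{e3}.
\end{proof}

\begin{lemma}\label{bound}
$|m|<|z|^3$.
\end{lemma}

\begin{proof}
The equations of Lemma \ref{eqs} are preserved when $t$, $x$ and $m$ all change sign, so assume $t>0$. Multiplying \eqref{e1} by $xt/z$ and using \eqref{e2}, we get
\[
xt(1-xt)=\frac{x^2z}{z^3-1}>0.
\]
Hence $0<xt<1$. By \eqref{e1}, $x^2=xt+(1-xt)(-z)$ lies strictly between $1$ and $-z$. So $0<x<|z|$, and $x<1$ when $z>1$. Now rearrange \eqref{e3} in two ways:
\begin{align}
m-zx&=\Bigl(\frac1t-x\Bigr)+t(z-1)(z+1-xt),\label{low}\\
m-z^2&=(t-1)\Bigl(z^2-1-\frac1t-(z-1)(t+1)x\Bigr).\label{up}
\end{align}
Both summands in \eqref{low} are positive, because $xt<1$ and because $z-1$ and $z+1-xt$ have the sign of $z$. So $m>zx>-z^2$, and it remains to bound $m$ from above.

\smallskip
\noindent\emph{Case 1: $z<-1$.} By \eqref{e2} we have $t<x$, so $t^2<xt<1$. Also by \eqref{e2},
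\[
\frac1t=(x-t)(z^{-2}-z)<(1-z)x.
\]
So the first factor in \eqref{up} is negative and the second is positive. Hence $m<z^2$.

\smallskip
\noindent\emph{Case 2: $z>1$.} Here $x<1$, and \eqref{e1} gives $(z+1)x(t-1)=(1-x)(z-x)>0$. Thus $t>1$, and $t(t-1)<t(t-x)=z^2/(z^3-1)$. The inequality of arithmetic and geometric means gives $z^2-1-1/t\le t(z^2-1)^2/4$. So \eqref{up} yields
\[
m-z^2<t(t-1)\frac{(z^2-1)^2}{4}<z^2(z-1)\,\frac{(z+1)^2}{4(z^2+z+1)}<z^2(z-1).
\]
Hence $m<z^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (a)]
Let $n\le-3$. The group $\pi_1(\M(1,n))$ is perfect, so a nontrivial representation of it in $SL_2(\R)$ would have non-abelian image. Pull such a representation back to $\pi_1(\M)$. The relation $\mu\lambda^n=1$ gives $|m|=|z|^{-n}\ge|z|^3$, contradicting Lemma \ref{bound}.

Any homomorphism $\pi_1(\M(1,n))\to\G$ therefore lands in the kernel of the covering $\G\to SL_2(\R)$. This kernel is abelian, so the homomorphism is trivial.
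\end{proof}

\section{L-space fillings}\label{lspace}

This section contains the proof of Theorem \ref{main} (b). The genus of an L-space knot in $S^3$ is determined by its Alexander polynomial. I will use the following general form of this fact, due to Rasmussen and Rasmussen \cite[Proposition 1.3 and Corollary 2.3]{RR}.

\begin{theorem}\label{norm}
Let $N$ be a compact, connected, oriented, irreducible $3$-manifold whose boundary is an incompressible torus, with $H_1(N)\cong\Z$ and Alexander polynomial $\Delta_N$. If two different slopes on $\partial N$ have L-space fillings, then a generator of $H_2(N,\partial N)$ has Thurston norm $\deg\Delta_N-1$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main} (b)]
The commutator subgroup $K$ of $\pi_1(\M)$ is the normal closure of $\lambda$, and hence of $\lambda_1$. By \eqref{key}, the normal subgroup $[K,K]$ contains $\lambda_1$, so $[K,K]=K$. The infinite cyclic cover of $\M$ thus has trivial first homology, and $\Delta_{\M}=1$. (Gao obtains this value from SnapPy, for a different purpose.)

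Being hyperbolic, $\M$ is irreducible with incompressible boundary. A Thurston norm cannot equal $-1$, so Theorem \ref{norm} shows that $\M$ has at most one L-space filling slope. In particular, $\M(1,n)$ is a non L-space for all $n\ll0$.
\end{proof}

\begin{remark}
Theorem \ref{main} is now proved. Gao also shows that the one possible exception does not occur. For the manifolds $\M(1,n)$ this too can be seen by hand, and for any choice of Floer coefficients. Filling $\M$ along $\lambda$ gives $S^2\times S^1$ \cite[Section 6]{Dunfield}. So the $\M(1,n)$ bound Mazur-type manifolds that differ only in the framing of the $2$-handle, and Akbulut and Karakurt \cite[Proposition 1.2]{AK} show that such boundaries have isomorphic reduced Floer homology.

Take $n=0$ and put $\gamma=\lambda\beta$. The equation $\mu=1$ reads $\gamma\beta^2\gamma=\beta^5$, and the relation in \eqref{pres} reads $\gamma^5=(\gamma\beta^2\gamma)\beta^{-3}(\gamma\beta^2\gamma)$. Hence
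\[
\pi_1(\M(1,0))=\langle\gamma,\beta\mid(\gamma\beta^2)^2=\gamma^5=\beta^7\rangle,
\]
which is the group of the Brieskorn sphere $\Sigma(2,5,7)$. By geometrization $\M(1,0)=\pm\Sigma(2,5,7)$, whose reduced Floer homology is $\Z^2$ \cite[Remark 1.4]{AK}. So $\widehat{HF}(\M(1,n))$ has rank greater than $1$ for every $n$.
\end{remark}

\end{document}
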